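\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{mathtools, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bcirc}{\mathbin{\bar{\circ}}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SymG}{\mathfrak{S}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sat}{\mathcal{S}}

\title{A trace lemma for characters of relative operads and props}
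\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Idrissi and Lindell expressed the characters of the relative composition product, the box product and the connected box product by operations on bisymmetric functions.
  We derive the three formulas from one elementary lemma on traces.
  The proof treats graded objects directly and uses no representation theory beyond averaging over a finite group.
  We also show that the connected formula needs a correction for operations without inputs or outputs, and we determine exactly when.
\end{abstract}

\tableofcontents

\section{Introduction}

Operads, relative operads and props describe multilinear operations and the ways of composing them.
If one forgets the composition maps, what remains is a family of representations of symmetric groups, which in characteristic zero is recorded by a symmetric function, its character.
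For ordinary operads, the character turns the composition product into plethysm.
Idrissi and Lindell~\cite{IL} found the corresponding formulas for relative operads, props and properads.
This note gives a simpler proof of their two main theorems.
All definitions are recalled in the body of the text.

\paragraph{Relative operads}

A relative operad has inputs of two colors, so its character involves two sets of variables $x$ and $y$.
The first theorem of~\cite{IL} matches the relative composition product with a relative plethysm; both are written $\bcirc$.

\begin{thmx}[Theorem~\ref{thm:relative}]\label{thm:A}
  Let $\bar{\sM}$, $\bar{\sN}$ be bisymmetric sequences and $\sN$ a symmetric sequence, all of finite type. Then
  \[
    \ch\bigl(\bar{\sM} \bcirc (\bar{\sN}, \sN)\bigr) = \ch(\bar{\sM}) \bcirc \bigl(\ch(\bar{\sN}), \ch(\sN)\bigr),
  \]
  and each side is defined as soon as the other one is.
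\end{thmx}

\paragraph{Props and properads}

For props, $x$ records outputs and $y$ records inputs.
Operations are composed along two-level graphs, which gives the box product $\boxtimes$.
For properads one keeps only the connected graphs, which gives $\boxtimes_c$.
The second theorem of~\cite{IL} matches these with two operations on bisymmetric functions, denoted by the same symbols.

\begin{thmx}[Theorems~\ref{thm:box} and~\ref{thm:connected}]\label{thm:B}
  Let $\sM$, $\sN$ be symmetric bimodules of finite type, with characters $f$, $g$.
  Put $f^+ = f - f(x,0)$ and $g^+ = g - g(0,y)$.
  Each of the identities
  \[
    \ch(\sM \boxtimes \sN) = f \boxtimes g,
    \qquad
    \ch(\sM \boxtimes_c \sN) = f^+ \boxtimes_c g^+
  \]
  holds whenever its right-hand side is defined.
\end{thmx}

In~\cite{IL} the second identity is stated with $f \boxtimes_c g$ on the right.
The two statements coincide when $\sM(m,0) = 0 = \sN(0,n)$ for all $m,n$, which is the case to which the argument of~\cite{IL} restricts at the outset.
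In every other case, the formula with $f \boxtimes_c g$ is false unless $\sM \boxtimes \sN = 0$ (Proposition~\ref{prop:sharp}).
Thus Theorem~\ref{thm:B} gives the original statement wherever it is true, and corrects it elsewhere.

\paragraph{Method}

Once the external legs are labeled by vectors, a character, a composition product and a box product are all sums of spaces of the form $(A \otimes B)_G$, with $G$ a finite group.
The dimension of such a space is an average of products of traces, and the only trace we have to evaluate is that of a cycle on a tensor power.
These two facts make up Lemma~\ref{lem:trace}.
Theorem~\ref{thm:A} and the formula for $\boxtimes$ are obtained by writing the lemma down for different choices of $A$ and $B$ and comparing the results.
For $\boxtimes_c$ we add the splitting of a graph into components.

The proof of Theorem~\ref{thm:A} in~\cite{IL} follows~\cite[Chap.~I, App.~A]{Mac95}: it diagonalizes an operator, introduces auxiliary variables for the eigenvalues, and restores the grading by a separate argument.
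Theorem~\ref{thm:B} is then deduced from Theorem~\ref{thm:A}, the self-duality of the regular representation, the description of adjoint operators by restriction and $\mathrm{Hom}$ in~\cite[Proposition~8.10]{GK}, and the associativity of the relative plethysm.
None of these steps is needed here, and Theorem~\ref{thm:B} no longer depends on Theorem~\ref{thm:A}.

\paragraph{Earlier work}

The ingredients are classical, and what we offer is their arrangement.
Lemma~\ref{lem:trace} is the computation behind the Frobenius character formula and P\'olya's theorem~\cite{Pol}; its graded form is used in~\cite{Mac62}.
Without the grading, Theorem~\ref{thm:A} is a linear form of the substitution rule for species of several sorts~\cite{Joy,BLL}, and a version for colored operads appears in~\cite{KK}.
The use of the scalar product for gluing goes back to Redfield~\cite{Red}; see~\cite[Section~2]{RW} for species and~\cite{GK} for modular operads.
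From~\cite{IL} we keep the use of polynomial functors and the description of a box product as two saturations glued together.
The splitting into components is that of Vallette~\cite{Val}, and the M\"obius inversion is that of~\cite[Proposition~2.3.7]{BDPW}.
We prove these steps below, and quote only textbook facts on symmetric functions.

\paragraph{Conventions}

The ground field $\Bbbk$ has characteristic zero.
Vector spaces are $\mathbb{Z}$-graded, with the Koszul sign rule; Remark~\ref{rem:signs} covers the convention without signs.
Right actions are turned into left actions by inversion, and $(-)_G$ denotes coinvariants.
We write $\underline{n} = \{1,\dots,n\}$.
For a partition $\lambda \vdash n$ with $m_k$ parts equal to $k$, we put $z_\lambda = \prod_k k^{m_k} m_k!$, so that $\SymG_n$ has $n!/z_\lambda$ elements of cycle type $\lambda$.

\section{Symmetric functions and traces}

In this section, we set up the character map and prove the trace lemma.
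Our reference for symmetric functions is~\cite[Chap.~I]{Mac95}.

\subsection{Symmetric functions}

Let $\cR$ be the ring of formal power series in $x_1,x_2,\dots$ and $y_1,y_2,\dots$ over $\Bbbk((\hbar))$.
An infinite sum \emph{converges} if the coefficient of each monomial $x^\alpha y^\beta$ converges $\hbar$-adically.
A series is \emph{bisymmetric} if it is symmetric in $x$ and in $y$ separately.
Its part of bidegree $(m,n)$ is then, in a unique way, a polynomial over $\Bbbk((\hbar))$ in the power sums $p_k(x) = \sum_i x_i^k$ and $p_k(y)$.

For $k \geq 1$, let $\psi_k$ be the continuous $\Bbbk$-algebra endomorphism of $\cR$ that raises every $x_i$, every $y_j$ and $\hbar$ to the $k$th power.
We put $\psi_\lambda u = \prod_i \psi_{\lambda_i} u$ and $p_\lambda = \prod_i p_{\lambda_i}$.
We also write $\psi_\sigma u$ for $\psi_\lambda u$ when $\sigma$ is a permutation of cycle type $\lambda$.

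Call $u \in \cR$ \emph{small} if $u(0,0) \in \hbar\,\Bbbk[[\hbar]]$.
In that case $\psi_\lambda u \to 0$ as $|\lambda| \to \infty$.
Indeed, in a term contributing to a fixed monomial $x^\alpha y^\beta$, the factors $\psi_k u$ that supply variables have bounded total index, and every other factor $\psi_k u$ supplies a multiple of $\hbar^k$.

\subsection{Character map}

\begin{definition}
  A \emph{weighted space} is a vector space $U = \bigoplus_w U_w$ graded by the monomials $w = x^\alpha y^\beta \hbar^d$, where $d = d(w)$ is the cohomological degree.
  Weights multiply in tensor products.
  We say that $U$ has \emph{finite type} if the $U_w$ are finite-dimensional and, for fixed $\alpha,\beta$, vanish for $d \ll 0$.
  For a weight-preserving endomorphism $\sigma$ of such a space, put
  \[
    \chi_U(\sigma) = \sum_w (-1)^{d(w)} \tr(\sigma \mid U_w)\, w \in \cR,
    \qquad
    [U] = \chi_U(\mathrm{id}).
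  \]
\end{definition}

The sign of a term of $[U]$ depends only on $w$, so such series never cancel each other.
In particular, a direct sum of spaces $U_i$ of finite type has finite type if and only if $\sum_i [U_i]$ converges.
We will use this without comment.

A \emph{bisymmetric sequence} $\sM$ is a family of graded representations $\sM(m,n)$ of $\SymG_m \times \SymG_n$, or equivalently a functor on pairs of finite sets and bijections.
It has \emph{finite type} if each $\sM(m,n)$ does, a vector of degree $d$ having weight $\hbar^d$.
A \emph{symmetric sequence} is the special case concentrated in the biarities $(0,n)$.
For weighted spaces $U,U'$, let
\[
  \cF_{\sM}(U,U') = \bigoplus_{m,n} \bigl(\sM(m,n) \otimes U^{\otimes m} \otimes U'^{\otimes n}\bigr)_{\SymG_m \times \SymG_n}.
\]

\begin{definition}
  Let $V$ have a basis of weights $x_1,x_2,\dots$, let $W$ have a basis of weights $y_1,y_2,\dots$, and write $\cF(\sM) = \cF_{\sM}(V,W)$.
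  The \emph{character} of a bisymmetric sequence $\sM$ of finite type is $\ch(\sM) = [\cF(\sM)]$.
\end{definition}

This is the graded trace of the pair of diagonal matrices with entries $x_i$ and $y_j$, as in~\cite{IL}.
Each weight space of $\cF(\sM)$ is a quotient of some $\sM(m,n)_d$, and the one of weight $x_1 \cdots x_m y_1 \cdots y_n \hbar^d$ is $\sM(m,n)_d$ itself.
Hence $\sM$ has finite type if and only if $\cF(\sM)$ does.

The tensor product of bisymmetric sequences is
\[
  (\sM \otimes \sN)(X,Y) = \bigoplus_{X = X_1 \sqcup X_2,\ Y = Y_1 \sqcup Y_2} \sM(X_1,Y_1) \otimes \sN(X_2,Y_2).
\]
Recall that if a group $G$ permutes the summands of $\bigoplus_s D_s$, with stabilizers $G_s$, then
\begin{equation}\label{eq:orbits}
  \Bigl(\bigoplus_s D_s\Bigr)_G \cong \bigoplus_{\text{orbits } Gs} (D_s)_{G_s}.
\end{equation}
For the decompositions of $(\underline{m},\underline{n})$, an orbit is a choice of sizes for the four parts, and the stabilizer is the product of their symmetric groups.
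Therefore concatenation gives an isomorphism
\begin{equation}\label{eq:monoidal}
  \cF(\sM) \otimes \cF(\sN) \cong \cF(\sM \otimes \sN),
\end{equation}
compatible with associativity and with the exchange of factors.
By its definition, $\cF$ also commutes with direct sums and with coinvariants.

\subsection{The trace lemma}

\begin{lemma}\label{lem:trace}
  Let $A$, $B$, $U$ be weighted spaces of finite type.
  If a finite group $G$ acts on $A$ and $B$ preserving weights, then
  \[
    \bigl[(A \otimes B)_G\bigr] = \frac{1}{|G|} \sum_{\sigma \in G} \chi_A(\sigma)\, \chi_B(\sigma).
  \]
  If $\sigma \in \SymG_n$ acts on $U^{\otimes n}$ by permuting the factors, then $\chi_{U^{\otimes n}}(\sigma) = \psi_\sigma [U]$.
\end{lemma}

\begin{proof}
  On each weight space, $|G|^{-1} \sum_\sigma \sigma$ is a projector whose image is isomorphic to the coinvariants.
  The trace of a projector is its rank, and traces multiply in tensor products.
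  This proves the first formula.

  By the same multiplicativity, it is enough to prove the second formula for a $k$-cycle acting on $U^{\otimes k}$.
  Choose a basis of $U$ made of weight vectors.
  The cycle permutes the basic tensors up to sign, and only those of the form $u^{\otimes k}$ contribute to the trace.
  If $u$ has weight $w$ and degree $d$, then $u^{\otimes k}$ has weight $w^k$ and degree $kd$, and the cycle multiplies it by $(-1)^{(k-1)d}$.
  Its contribution is thus $(-1)^d w^k = \psi_k\bigl((-1)^d w\bigr)$.
  Summing over $u$ gives $\psi_k[U]$.
\end{proof}

\begin{remark}\label{rem:signs}
  If tensor factors are permuted without Koszul signs, the contribution of $u^{\otimes k}$ becomes $\bigl((-1)^d w\bigr)^k$.
  The lemma, and with it everything below, then holds with the rule $\psi_k(-\hbar) = (-\hbar)^k$ in place of $\psi_k(\hbar) = \hbar^k$.
  Both rules occur in the description of the graded plethysm in~\cite[Section~2.1]{IL}.
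  Each is correct for the matching sign convention.
\end{remark}

\section{Bisymmetric functions and relative operads}

We recall the two operations written $\bcirc$ and prove Theorem~\ref{thm:A}.

\subsection{Relative plethysm and relative composition product}

\begin{definition}
  Let $f$ be bisymmetric and let $u,u' \in \cR$.
  In the part of $f$ of bidegree $(m,n)$, substitute $\psi_k u$ for $p_k(x)$ and $\psi_k u'$ for $p_k(y)$.
  The \emph{relative plethysm} $f \bcirc (u,u')$ is the sum of the results over $(m,n)$, provided that it converges.
\end{definition}

If $u$ is a sum of monomials, then $\psi_k u$ is the sum of their $k$th powers, so this is the substitution of monomials for variables used in~\cite{IL}.
The sum converges, for instance, if $u,u'$ are small and $f$ has no negative powers of $\hbar$.

\begin{definition}
  Let $\bar{\sM}$, $\bar{\sN}$ be bisymmetric sequences and $\sN$ a symmetric sequence.
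  Their \emph{relative composition product} is
  \[
    \bar{\sM} \bcirc (\bar{\sN},\sN) = \bigoplus_{m,n} \bigl(\bar{\sM}(m,n) \otimes \bar{\sN}^{\otimes m} \otimes \sN^{\otimes n}\bigr)_{\SymG_m \times \SymG_n}.
  \]
\end{definition}

\subsection{Character of the relative composition product}

\begin{theorem}\label{thm:relative}
  Let $\bar{\sM}$, $\bar{\sN}$, $\sN$ have finite type.
  Then $\bar{\sM} \bcirc (\bar{\sN},\sN)$ has finite type if and only if $\ch(\bar{\sM}) \bcirc (\ch(\bar{\sN}), \ch(\sN))$ converges, and in that case this series is its character.
\end{theorem}

\begin{proof}
  Let $U,U'$ be weighted spaces of finite type.
  By Lemma~\ref{lem:trace}, the summand of $\cF_{\bar{\sM}}(U,U')$ indexed by $(m,n)$ has the series
  \[
    \frac{1}{m!\,n!} \sum_{(\sigma,\tau) \in \SymG_m \times \SymG_n} \chi_{\bar{\sM}(m,n)}(\sigma,\tau) \cdot \psi_\sigma[U] \cdot \psi_\tau[U'].
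  \]
  For $(U,U') = (V,W)$ we have $\psi_k[V] = p_k(x)$ and $\psi_k[W] = p_k(y)$, so this is the power sum expansion of $\ch(\bar{\sM})$ in bidegree $(m,n)$.
  For general $(U,U')$ it is therefore the term $(m,n)$ of $\ch(\bar{\sM}) \bcirc ([U],[U'])$.
  Now take $U = \cF(\bar{\sN})$ and $U' = \cF(\sN)$.
  By~\eqref{eq:monoidal}, we then have $\cF_{\bar{\sM}}(U,U') \cong \cF\bigl(\bar{\sM} \bcirc (\bar{\sN},\sN)\bigr)$.
\end{proof}

The classical formula $\ch(\sM \circ \sN) = \ch(\sM) \circ \ch(\sN)$ is the case where $\bar{\sM}$ is a symmetric sequence.

\section{Bisymmetric functions and prop(erad)s}

We now prove Theorem~\ref{thm:B}.
A \emph{symmetric bimodule} is a bisymmetric sequence $\sM$ in which $\sM(m,n)$ is read as a space of operations with $m$ outputs and $n$ inputs.

\subsection{Box products}

\begin{definition}
  The \emph{box product} of symmetric bimodules $\sM$ and $\sN$ is
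  \begin{equation}\label{eq:box}
    (\sM \boxtimes \sN)(m,n) = \bigoplus_{a,b,e \geq 1} \bigl(\sM^{\otimes a}(m,e) \otimes \sN^{\otimes b}(e,n)\bigr)_{\SymG_a \times \SymG_b \times \SymG_e}.
  \end{equation}
  By the definition of the tensor product, the space in parentheses has one summand for each diagram of maps
  \[
    \Gamma = \bigl(\underline{m} \to \underline{a} \leftarrow \underline{e} \to \underline{b} \leftarrow \underline{n}\bigr).
  \]
  We view $\Gamma$ as a \emph{two-level graph}: it has $a+b$ vertices, $e$ edges joining the two levels, $m$ output legs and $n$ input legs.
  The \emph{connected box product} $\sM \boxtimes_c \sN$ is the direct summand of $\sM \boxtimes \sN$ given by the connected graphs.
\end{definition}

\begin{remark}
  This is the definition of~\cite[Sections~4.1 and~4.2]{IL}, where the tensor powers are written out as induced modules:
  \[
    \sM^{\otimes a}(m,e) = \bigoplus_{\bar{l},\bar{k}} \Bbbk[\SymG_m] \otimes_{\SymG_{\bar{l}}} \bigotimes_{i=1}^a \sM(l_i,k_i) \otimes_{\SymG_{\bar{k}}} \Bbbk[\SymG_e],
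  \]
  and likewise for $\sN^{\otimes b}(e,n)$.
  Taking $\SymG_e$-coinvariants merges the two copies of $\Bbbk[\SymG_e]$ into one, and the equivalence relation imposed there is the action of $\SymG_a \times \SymG_b$.
  We allow the tuples $\bar{l},\bar{k}$ to have zero entries.
  If positive entries are required, as in~\cite{Val}, one obtains the products of the bimodules with the biarities $(m,0)$ and $(0,n)$ deleted, and our theorems apply to those.
\end{remark}

\subsection{Saturation}

The \emph{saturation} of a symmetric bimodule or of a weighted space $U$ is $\Sat(U) = \bigoplus_{a \geq 1} \Sym^a(U)$, where $\Sym^a(U) = (U^{\otimes a})_{\SymG_a}$.
For a small series $u$, put
\[
  \Sat(u) = \exp\Bigl(\sum_{k \geq 1} \frac{\psi_k u}{k}\Bigr) - 1,
  \qquad
  L(u) = \sum_{k \geq 1} \frac{\mu(k)}{k}\, \psi_k \log(1+u),
\]
where $\mu$ is the M\"obius function.
These are the series written $\sum_{a \geq 1} h_a(x) \bcirc (u,0)$ and $L \bcirc (u,0)$ in~\cite{IL}, since the complete symmetric functions satisfy $\sum_{a \geq 0} h_a = \exp(\sum_k p_k/k)$.

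The operators $\sum_k \psi_k/k$ and $\sum_k \mu(k)\psi_k/k$ are mutually inverse, because $\psi_k \psi_l = \psi_{kl}$ and $\sum_{k \mid n} \mu(k) = 0$ for $n > 1$.
Hence $\Sat$ and $L$ are mutually inverse on small series.

If $U$ has finite type and $[U]$ is small, then Lemma~\ref{lem:trace} with $A = \Bbbk$ and $B = U^{\otimes a}$ gives
\begin{equation}\label{eq:sat}
  [\Sat(U)] = \sum_{a \geq 1} \sum_{\lambda \vdash a} z_\lambda^{-1} \psi_\lambda [U] = \Sat([U]).
\end{equation}
By~\eqref{eq:monoidal} we have $\cF(\Sat(\sM)) \cong \Sat(\cF(\sM))$.
So if $\sM$ has finite type and $\ch(\sM)$ is small, then $\Sat(\sM)$ has finite type and character $\Sat(\ch(\sM))$.

\subsection{Character of the box products}

Put $p_k^\perp = k\,\partial/\partial p_k$ and $p_\lambda^\perp = \prod_i p_{\lambda_i}^\perp$.
The constant term of $p_\lambda^\perp p_\nu$ is $z_\lambda$ if $\lambda = \nu$, and zero otherwise.

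\begin{definition}[\cite{IL}]
  For small bisymmetric series $f$ and $g$, let
  \begin{equation}\label{eq:box-functions}
    f \boxtimes g = \sum_{e \geq 1} \sum_{\lambda \vdash e} z_\lambda^{-1}\, p_\lambda(x')^\perp p_\lambda(y')^\perp \bigl(\Sat(f)(x,y')\, \Sat(g)(x',y)\bigr)\Big|_{x'=y'=0},
  \end{equation}
  provided that the sum over $e$ converges.
  If the result is small, let $f \boxtimes_c g = L(f \boxtimes g)$.
\end{definition}

The inner sum of operators is the one denoted $R_e(x',y')^\perp$ in~\cite{IL}, by the Cauchy identity $\sum_{\lambda \vdash e} s_\lambda(x) s_\lambda(y) = \sum_{\lambda \vdash e} z_\lambda^{-1} p_\lambda(x) p_\lambda(y)$ of~\cite[Chap.~I, (4.1) and (4.3)]{Mac95}.

\begin{theorem}\label{thm:box}
  Let $\sM$, $\sN$ be symmetric bimodules of finite type whose characters $f$, $g$ are small.
  Then $\sM \boxtimes \sN$ has finite type if and only if $f \boxtimes g$ converges, and in that case $\ch(\sM \boxtimes \sN) = f \boxtimes g$.
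\end{theorem}

\begin{proof}
  Label the external legs on each level, but leave the $e$ edges free:
  \[
    A_e = \bigoplus_m \bigl(\Sat(\sM)(m,e) \otimes V^{\otimes m}\bigr)_{\SymG_m},
    \qquad
    B_e = \bigoplus_n \bigl(\Sat(\sN)(e,n) \otimes W^{\otimes n}\bigr)_{\SymG_n}.
  \]
  These are weighted spaces of finite type with an action of $\SymG_e$.
  Let $a_\lambda(x)$ and $b_\lambda(y)$ be the values of $\chi_{A_e}$ and $\chi_{B_e}$ on a permutation of cycle type $\lambda$.
  Taking the coinvariants in~\eqref{eq:box} and in the definition of $\cF$ one group at a time, we get the left column below.
  Lemma~\ref{lem:trace} turns it into the right column.
  \begin{align*}
    \cF(\Sat(\sM)) &\cong \bigoplus_{e \geq 0} (A_e \otimes W^{\otimes e})_{\SymG_e},
    & \Sat(f) &= \sum_{e \geq 0} \sum_{\lambda \vdash e} z_\lambda^{-1} a_\lambda(x)\, p_\lambda(y), \\
    \cF(\Sat(\sN)) &\cong \bigoplus_{e \geq 0} (V^{\otimes e} \otimes B_e)_{\SymG_e},
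    & \Sat(g) &= \sum_{e \geq 0} \sum_{\lambda \vdash e} z_\lambda^{-1} p_\lambda(x)\, b_\lambda(y), \\
    \cF(\sM \boxtimes \sN) &\cong \bigoplus_{e \geq 1} (A_e \otimes B_e)_{\SymG_e},
    & \ch(\sM \boxtimes \sN) &= \sum_{e \geq 1} \sum_{\lambda \vdash e} z_\lambda^{-1} a_\lambda(x)\, b_\lambda(y).
  \end{align*}
  Here the last sum converges exactly when $\sM \boxtimes \sN$ has finite type.
  By the first two lines, the term of~\eqref{eq:box-functions} indexed by $\lambda$ is $z_\lambda^{-1} a_\lambda(x)\, b_\lambda(y)$.
  So the last sum is $f \boxtimes g$.
\end{proof}

Let $\sM^+$ be $\sM$ with the biarities $(m,0)$ deleted, and let $\sN^+$ be $\sN$ with the biarities $(0,n)$ deleted.
Their characters are $f^+ = f - f(x,0)$ and $g^+ = g - g(0,y)$, which are always small.

\begin{theorem}\label{thm:connected}
  Let $\sM$, $\sN$ be symmetric bimodules of finite type with characters $f$, $g$.
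  If $f^+ \boxtimes_c g^+$ is defined, then it is the character of $\sM \boxtimes_c \sN$.
\end{theorem}

\begin{proof}
  For a two-level graph $\Gamma$, let $D(\Gamma)$ be its summand in $\sM^{\otimes a}(m,e) \otimes \sN^{\otimes b}(e,n) \otimes V^{\otimes m} \otimes W^{\otimes n}$.
  It is the tensor product of one factor for each vertex and each leg.
  The five symmetric groups renumber the graphs: orbits are isomorphism classes, and stabilizers are automorphism groups.
  By~\eqref{eq:orbits}, the space $C = \cF(\sM \boxtimes_c \sN)$ is the sum of the spaces $D(\Gamma)_{\Aut \Gamma}$ over the classes of connected graphs with at least one edge.
  Likewise, $\cF(\sM^+ \boxtimes \sN^+)$ is their sum over the classes of nonempty graphs in which every vertex meets an edge.

  A graph $\Gamma$ of the second kind is, in a unique way, a disjoint union of $n_i$ copies of pairwise non-isomorphic graphs $\Gamma_i$ of the first kind.
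  Then $D(\Gamma) = \bigotimes_i D(\Gamma_i)^{\otimes n_i}$ and $\Aut \Gamma = \prod_i \bigl((\Aut \Gamma_i)^{n_i} \rtimes \SymG_{n_i}\bigr)$, so that
  \[
    D(\Gamma)_{\Aut \Gamma} \cong \bigotimes_i \Sym^{n_i}\bigl(D(\Gamma_i)_{\Aut \Gamma_i}\bigr).
  \]
  Summing over $\Gamma$ gives $\cF(\sM^+ \boxtimes \sN^+) \cong \Sat(C)$.

  By Theorem~\ref{thm:box} and the hypothesis, this space has finite type and its series $f^+ \boxtimes g^+$ is small.
  Its summand $C$ inherits both properties.
  Now~\eqref{eq:sat} gives $f^+ \boxtimes g^+ = \Sat([C])$, and we apply $L$.
\end{proof}

\subsection{Vertices without edges}

Theorem~\ref{thm:B} is now proved.
It remains to explain why the superscripts in its second identity cannot be dropped.
A vertex that meets no edge may occur in $\sM \boxtimes \sN$, but not in $\sM \boxtimes_c \sN$.

\begin{proposition}\label{prop:sharp}
  Let $\sM$, $\sN$ be symmetric bimodules of finite type with characters $f$, $g$, and suppose that $f \boxtimes_c g$ is defined.
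  Then $\ch(\sM \boxtimes_c \sN) = f \boxtimes_c g$ if and only if $(\sM,\sN) = (\sM^+,\sN^+)$ or $\sM \boxtimes \sN = 0$.
\end{proposition}

\begin{proof}
  Let $u = f(x,0) + g(0,y)$.
  The map $1 + \Sat(-)$ turns sums into products, $f(x,0)$ does not involve $y$, and $g(0,y)$ does not involve $x$.
  Hence, term by term in~\eqref{eq:box-functions},
  \[
    f \boxtimes g = \bigl(1 + \Sat(u)\bigr) \cdot (f^+ \boxtimes g^+).
  \]
  The first factor is invertible, with constant term in $1 + \hbar\,\Bbbk[[\hbar]]$.
  So $f^+ \boxtimes_c g^+$ is defined, and it equals $\ch(\sM \boxtimes_c \sN)$ by Theorem~\ref{thm:connected}.
  As $L$ is injective, it equals $f \boxtimes_c g$ if and only if $\Sat(u) \cdot (f^+ \boxtimes g^+) = 0$.
  Since $\cR$ is a domain, this means that $u = 0$ or $f \boxtimes g = 0$.
  Characters do not cancel, so these are the two stated conditions.
\end{proof}

\begin{example}
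  Let $\sN$ be $\Bbbk$ in biarity $(1,1)$, and let $\sM$ be $\Bbbk$ in the biarities $(1,1)$ and $(1,0)$, all in degree zero.
  Then $f \boxtimes g = \bigl(1 + \Sat(p_1(x))\bigr) \cdot \Sat\bigl(p_1(x) p_1(y)\bigr)$.
  This series has no terms of degree zero in $y$, so $L$ does not change its terms of degree one in $y$.
  Thus $f \boxtimes_c g$ equals $p_1(x)^2 p_1(y)$ in bidegree $(2,1)$, whereas $(\sM \boxtimes_c \sN)(2,1) = 0$.
  The latter remains true whether vertices without edges are forbidden altogether or are counted as connected graphs.
\end{example}

\end{document}
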